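# Scan-Independent Bounds on Neutrino Masses in the Minimal SO(10) Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $SO(10)$ theories in which all fermion masses come from one $\mathbf{10}$ and one $\overline{\mathbf{126}}$ of Higgs fields. Their three-family neutrino predictions have so far been obtained from numerical fits. We derive inequalities that hold for every solution. An exact sum rule, valid for any mixture of the type–I and type–II seesaw and for all CP phases, gives $m_{\beta\beta}\le 0.24\,m_\beta+0.003\,m_{\max}$ when the charged fermion mass ratios and CKM elements lie in stated ranges around their measured values. Inverted ordering is therefore impossible. For flavor-blind running, current oscillation data then imply $m_1<24$ meV and $m_{\beta\beta}<6.4$ meV. We also show that the pure type–II seesaw requires $(m_s/m_b)|V_{td}|/(|V_{cb}|^2+|V_{ub}|^2)>0.097$, up to a known running factor, whatever the value of $m_b/m_\tau$. The measured value is $0.091\pm0.002$.

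## I. Introduction

In $SO(10)$ unification a whole family of quarks and leptons, including a right-handed neutrino, forms one spinor multiplet. If only a $\mathbf{10}$ and a $\overline{\mathbf{126}}$ couple to it, two symmetric Yukawa matrices generate all fermion masses [1]. The charged fermions then fix most of the neutrino sector, which makes the model testable.

Bajc, Senjanović and Vissani noticed that in the type–II seesaw this model links large atmospheric mixing to $b$–$\tau$ unification [2]. Babu and Macesanu [3] showed that the type–I and mixed seesaws can reproduce the data with the observed CKM phase, while their type–II fits were marginal. Later fits used better data, threshold corrections and more complete running [4–9]. They point to normal ordering: no acceptable inverted solution was found in [6], and the best ones in [8] have $\chi^2$ of order $10^3$. Pure type–II fits are poor without $b$–$\tau$ unification, but reached $\chi^2\simeq7$–$11$ with it in [5].

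A fit shows that a solution exists. It cannot show that other solutions are absent, a caveat made in both [6] and [8]. This matters here, because the known solutions are tuned. Analytic arguments against inverted ordering exist in $SO(10)$-inspired models [10], but they assume type–I dominance and impose further conditions on the heavy neutrinos.

In this paper we prove two statements about all solutions of the three-family model. The first is an upper bound on the effective Majorana mass, for any mixture of the two seesaws. It turns the numerical preference for normal ordering into a proof, and it bounds the absolute mass scale. The second is a necessary condition for the pure type–II seesaw, which the data violate. Thus the type–I term, shown in [3] to be sufficient, is also needed. To our knowledge neither statement has been derived before. We use no numerical scan, and every number below follows from the displayed inequalities by arithmetic.

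Section II defines the model and derives the sum rule. In Section III we state our input ranges and bound the orientation of the top quark relative to the charged leptons. Section IV applies these bounds to the neutrinos, first for a general seesaw and then for type–II. We conclude in Section V.

## II. The minimal SO(10) model

At the unification scale the Dirac mass matrices are [1]

$$
\begin{aligned}
M_u&=\kappa_uY_{10}+\kappa_u'Y_{126}, & M_d&=\kappa_dY_{10}+\kappa_d'Y_{126},\\
M_\nu^D&=\kappa_uY_{10}-3\kappa_u'Y_{126}, & M_l&=\kappa_dY_{10}-3\kappa_d'Y_{126},
\end{aligned}\tag{1}
$$

with complex symmetric $Y_{10}$ and $Y_{126}$. The light neutrino mass matrix is

$$
M_\nu=v_LY_{126}-v_R^{-1}M_\nu^DY_{126}^{-1}M_\nu^D .\tag{2}
$$

All coefficients are arbitrary complex numbers, and either term in (2) may be absent.

The matrices $M_u$ and $M_l$ are not proportional, so they span the same plane as $Y_{10}$ and $Y_{126}$. Hence $M_l^{-1}Y_{126}$ and $M_l^{-1}M_\nu^D$ are polynomials of degree at most one in $J=M_l^{-1}M_u$. By (2), $M_l^{-1}M_\nu$ is a rational function of $J$, and so it commutes with $J$. This gives

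$$
M_\nu M_l^{-1}M_u=M_uM_l^{-1}M_\nu .\tag{3}
$$

Related simultaneous diagonalizations have been used to invert the left–right seesaw formula [11]. Equation (3) is useful to us because it contains no VEVs, and because $M_l^{-1}$ is dominated by the electron and $M_u$ by the top quark. It therefore forces the electron column of $M_\nu$ to point nearly along the top quark direction in family space. We now bound that direction.

## III. Quark and charged lepton masses

Define

$$
r_{u,c}=\frac{m_{u,c}}{m_t},\quad r_{d,s}=\frac{m_{d,s}}{m_b},\quad r_{e,\mu}=\frac{m_{e,\mu}}{m_\tau},\quad \epsilon=\frac{m_e}{m_\mu},
$$

and let $v^2=|V_{ub}|^2+|V_{cb}|^2=|V_{td}|^2+|V_{ts}|^2$. Equation (1) gives $M_l=aM_u+bM_d$ with $b\ne0$. Dividing by $bm_b$, we have

$$
K\equiv\frac{M_l}{bm_b}=D-xU,\qquad D=\frac{M_d}{m_b},\qquad U=\frac{M_u}{m_t}=tt^T+r_c\,cc^T+r_u\,uu^T,\tag{4}
$$

where $x$ is complex and $u,c,t$ are orthonormal vectors.

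We use two bases, related by a unitary congruence.

- In the *down basis*, with indices $1,2,3$, we have $D=\mathrm{diag}(r_d,r_s,1)$. The components of $u,c,t$ have the moduli of the three rows of the CKM matrix.
- In the *lepton basis*, with indices $e,\mu,\tau$, we have $K=\sigma\,\mathrm{diag}(r_e,r_\mu,1)$ with $\sigma>0$.

A bar denotes complex conjugation, and matrix norms are operator norms. The quantities we need are

$$
T=|t_e|,\qquad C=|c_e|,\qquad \Theta^2=|t_e|^2+|t_\mu|^2,\qquad Q=\frac{r_s|V_{td}|}{v^2}.\tag{5}
$$

### A. Input values and RGE running

We assume throughout that the parameters at the unification scale lie in the ranges of Table I. For comparison, the table lists the central values at $M_Z$ from [12] and the unification scale values of the type–I example of [3].

**Table I.** Assumed ranges at the unification scale.

| Quantity | Range | At $M_Z$ | Fit of [3] |
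|---|---|---|---|
| $v$ | $\le0.05$ | 0.0421 | 0.0329 |
| $\lvert V_{us}\rvert,\ \lvert V_{cd}\rvert$ | $\le0.23$ | 0.225 | 0.225 |
| $\lvert V_{td}\rvert/v$ | 0.195–0.215 | 0.204 | 0.209 |
| $\lvert V_{ub}\rvert/v$ | $\le0.095$ | 0.088 | 0.066 |
| $r_d/\lvert V_{td}\rvert$ | 0.095–0.125 | 0.110 | 0.123 |
| $r_s/v$ | 0.38–0.58 | 0.446 | 0.575 |
| $r_d/r_s$ | $\le0.053$ | 0.050 | 0.045 |
| $r_c$ | $\le0.0037$ | 0.00368 | 0.00340 |
| $r_c/r_d$ | $\le4.1$ | 3.90 | 4.01 |
| $r_c/r_s$ | $\le0.2$ | 0.196 | 0.180 |
| $r_u/r_d$ | $\le0.01$ | 0.0077 | 0.0082 |
| $r_\mu$ | 0.048–0.060 | 0.0589 | 0.0538 |
| $\epsilon$ | $\le0.0048$ | 0.00475 | 0.00474 |
| $r_s/r_\mu$ | $\le0.38$ | 0.319 | 0.351 |
| $r_e/r_d$ | $\le0.36$ | 0.296 | 0.301 |

The ranges leave room for running. Let $I_f=\int y_f^2\,d\ln\mu/16\pi^2$. At one loop in the MSSM, with third-family dominance, running upward has the following effects [13]:

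- $v$, $|V_{td}|$ and $|V_{ub}|$ are multiplied by $e^{-I_t-I_b}$;
- $r_{d,s}$ are multiplied by $e^{-I_t-3I_b}$, and $r_{u,c}$ by $e^{-3I_t-I_b}$;
- $r_{e,\mu}$ are multiplied by $e^{-3I_\tau}$.

In the Standard Model, $v$, $|V_{td}|$, $|V_{ub}|$ and $r_{d,s}$ share one common factor. The ratio $m_b/m_\tau$ is left free, so family-universal threshold corrections of any size are allowed.

We will use the following consequences of Table I:

$$
v\le r_\mu,\quad |V_{td}|\le0.01075,\quad r_s\le0.0228,\quad r_c\le0.5125|V_{td}|,\quad r_u\le1.35\times10^{-5},
$$

together with $|V_{cb}|\ge0.9954v$ and $|V_{ud}|\ge0.973$.

### B. The top quark direction

We show that every solution of (4) satisfies

$$
0.01<T<0.22,\qquad C\le0.103+1.82\sqrt T,\tag{6a}
$$

$$
\Theta^2\le1.46\,T,\qquad r_\mu T/\Theta^2\le1.47\,Q,\tag{6b}
$$

$$
C\le0.6\quad\text{if } T\ge0.2 .\tag{6c}
$$

As a guide, neglecting $r_c$, $r_u$ and $r_e$ gives the estimates $T\approx r_d/|V_{td}|$ and $r_\mu\sigma^2T\approx r_s|V_{td}|$. Together they reproduce the approximate tuning condition of [3]. The proof below neglects nothing.

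**Size of $\sigma$ and $x$.** Since $|1-xU_{33}|\le\sigma$ and $0.9974\le|U_{33}|\le1$,

$$
1-\sigma\le|x|\le1.003(1+\sigma).
$$

Consider the matrix $\mathrm{diag}(0,0,1)-xtt^T$ in the down basis. The product of its two largest singular values is $|x|v^2$. It differs from $K$ by a matrix of norm at most

$$
r_s+|x|r_c\le r_\mu(0.457+0.077\sigma).
$$

By Weyl's inequality, singular values shift by no more than this norm. If $\sigma\ge0.65$, we would therefore have

$$
(0.923\sigma-0.457)(0.995\sigma-0.028)\le|x|v^2/r_\mu\le0.0502(1+\sigma).
$$

At $\sigma=0.65$ the outer expressions are $0.088$ and $0.083$, and the left one grows faster. Hence

$$
\sigma<0.65,\qquad |x|<1.66,\qquad r_e\sigma<0.234\,r_d .
$$

**A cofactor identity.** For symmetric $K$ one has $(Kp)\times(Kq)=\mathrm{adj}(K)(p\times q)$. The vector $\bar u\times\bar c$ equals $t$ up to a phase, and

$$
(K\bar u)\times(K\bar c)=(D\bar u)\times(D\bar c)-xr_c(D\bar u)\times c-xr_u\,u\times K\bar c .
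$$

We bound the three terms in the down basis, in units of $r_s|V_{td}|$.

The first has norm $\|(r_st_1,r_dt_2,r_dr_st_3)\|$, which lies between $1$ and $1.044$ units.

The third component of $(D\bar u)\times c$ is at most $r_d+0.053r_s$ in modulus. Its other two components have joint norm at most $|V_{ub}|+0.012r_s$. The second term is thus at most $0.116|x|$ units.

Finally $\|K\bar c\|\le(r_s^2+v^2)^{1/2}+|x|r_c\le3.15r_s$, so the third term is at most $0.004|x|$ units.

Evaluating $\|\mathrm{adj}(K)t\|$ in the lepton basis, we conclude that

$$
0.8\,r_s|V_{td}|\le r_\mu\sigma^2\sqrt{T^2+h^2}\le1.244\,r_s|V_{td}|,\tag{7}
$$

where

$$
h^2=\epsilon^2|t_\mu|^2+r_e^2|t_\tau|^2\le\epsilon^2(\Theta^2+r_\mu^2).
$$

**Lower bound on $T$.** The electron direction is the unit vector $w=u_e\bar u+c_e\bar c+t_e\bar t$. It obeys $Kw=r_e\sigma\bar w$. The third component of this equation in the down basis is

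$$
c_e(\bar c_3-xr_cc_3)+u_e(\bar u_3-xr_uu_3)+t_e(K\bar t)_3=r_e\sigma\bar w_3 .
$$

It gives $C\le0.103+1.011\,\sigma T/v$. By (7), $(\sigma T/v)^2\le3.232\,T$. This proves the bound on $C$ in (6a).

The first two components can be written, with $r_1=r_d$ and $r_2=r_s$, as

$$
r_jw_j-r_e\sigma\bar w_j=x\,(t_jt_e+r_cc_jc_e+r_uu_ju_e),\qquad j=1,2.\tag{8}
$$

For $j=1$, dividing by $|x|r_d$ gives

$$
0.461|w_1|\le T/0.095+0.943\,C+0.01 .
$$

Suppose $T\le0.01$. Then $C\le0.285$, $|u_e|\ge0.958$, and

$$
|w_1|\ge0.973|u_e|-0.23\,C-|V_{td}|T\ge0.866 .
$$

The left side of the preceding inequality exceeds $0.399$, while the right side is below $0.385$. Hence $T>0.01$. It follows that

$$
C\le28.5\,T,\qquad C^2\le8.13\,T,\qquad r_u\le0.00135\,T .\tag{9}
$$

**Bounds on $\Theta$.** Restrict $K$ to the span of $\bar u$ and $\bar c$. The lepton basis shows that its norm there is at least $\sigma\Theta$. The down basis shows that it is at most $(r_s^2+v^2)^{1/2}+0.332r_s$. For $0.38\le r_s/v\le0.58$, the square of this expression is at most $3.764\,r_sv$. With the lower bound in (7) we obtain

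$$
\Theta^4\le2.096\,(T^2+\epsilon^2\Theta^2+\epsilon^2r_\mu^2).
$$

If $\Theta^2>1.46T>0.0146$, the right side would be below $0.99\,\Theta^4$. This proves the first part of (6b).

Next let $P$ be the projector orthogonal to $t$. Since $U\bar t=t$, we have $PK\bar t=PD\bar t$. The two bases then give

$$
0.9759\,v\le v(|V_{tb}|-r_s)\le\|PK\bar t\|\le\sigma\Theta(1+r_\mu).
$$

With the upper bound in (7), this proves the second part of (6b).

**Upper bound on $T$.** Let $T\ge0.2$. Then (7) gives $\sigma\le0.16$, so $0.84\le|x|\le1.164$ and $r_e\sigma\le0.0576\,r_d$. Equation (8) with $j=1$ yields

$$
T\le0.1574|w_1|+0.118\,C+0.0013 .
$$

Since $C=|c^Tw|$ and $|c_1|\le0.23$, the Cauchy–Schwarz inequality gives

$$
\alpha|w_1|+\beta C\le(\alpha^2+\beta^2+0.46\,\alpha\beta)^{1/2}\qquad(\alpha,\beta>0).
$$

Hence $T<0.22$, which completes (6a).

Now eliminate $t_e$ between the two equations (8). By unitarity, $|t_2c_1-t_1c_2|=|V_{ub}|$ and $|t_2u_1-t_1u_2|=|V_{cb}|$. We find

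$$
|w_2|\le0.29|w_1|+0.114\,C+0.0033 .
$$

Inserting this in $C\le0.23|w_1|+|w_2|+0.05|w_3|$ gives $0.886\,C\le0.526$, which proves (6c).

## IV. Neutrino masses and mixings

In the lepton basis, the masses probed by neutrinoless double beta decay and by beta decay are

$$
m_{\beta\beta}=|(M_\nu)_{ee}|,\qquad m_\beta^2=\sum_\alpha|(M_\nu)_{e\alpha}|^2 .
$$

The largest neutrino mass is $m_{\max}=\|M_\nu\|$.

We use the following ranges, with $s_{ij}$, $c_{ij}$ and $t_{ij}$ denoting the sine, cosine and tangent of the lepton mixing angles:

$$
\begin{gathered}
0.284\le s_{12}^2\le0.323,\qquad 0.0203\le s_{13}^2\le0.0241,\qquad 0.435\le s_{23}^2\le0.585,\\
71.5\le\Delta m_{21}^2/\mathrm{meV}^2\le76.3,\qquad 2420\le|\Delta m_{3\ell}^2|/\mathrm{meV}^2\le2590 .
\end{gathered}\tag{10}
$$

They contain the $3\sigma$ intervals of JUNO [14] for the solar parameters. For the other parameters they contain those of the global fit [15] with atmospheric data.

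Running to low energy multiplies the $\tau$ row and the $\tau$ column of $M_\nu$ by a factor $\zeta$, apart from an overall normalization [16]. In the MSSM $\zeta=e^{-I_\tau}$. In the Standard Model, or at small $\tan\beta$, the running is flavor-blind to high accuracy and $\zeta=1$. We allow $0.93\le\zeta\le1$.

### A. Type–I and mixed seesaw

**Result 1.** *In the ranges of Table I, for any $v_L$ and $v_R$ and for all phases, the matrix (2) satisfies*

$$
m_{\beta\beta}\le0.24\,m_\beta+0.003\,m_{\max}.\tag{11}
$$

To prove this, apply (3) to $\bar t$ and set $q=M_\nu\bar t$. The electron component reads

$$
(M_\nu)_{ee}t_e+\epsilon(M_\nu)_{e\mu}t_\mu+r_e(M_\nu)_{e\tau}t_\tau=U_{ee}q_e+\epsilon U_{e\mu}q_\mu+r_eU_{e\tau}q_\tau .
$$

We have $|q_e|\le m_\beta$ and $\|q\|\le m_{\max}$. Inserting (4) and using the Cauchy–Schwarz inequality gives

$$
m_{\beta\beta}\le\left[T+\frac{r_cC^2+r_u+h}{T}\right]m_\beta+\left[h+\epsilon\,\frac{r_cC+r_u}{T}\right]m_{\max},\tag{12}
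$$

where $h\le0.0048(1.46T+0.0036)^{1/2}$ by (6b).

For the first bracket there are three cases.

- If $0.01<T\le0.1$, then (9) bounds it by $0.1+0.032+0.065<0.2$.
- If $0.1\le T\le0.2$, use $C\le1$. The resulting bound is convex in $T$, with endpoint values below $0.156$ and $0.232$.
- If $0.2\le T<0.22$, then (6c) bounds it by $0.22+0.0068+0.0131<0.24$.

The second bracket is below $0.0019+0.0006$ for $T\le0.1$, and below $0.0028+0.0002$ for $T\ge0.1$. This proves (11).

Running leaves $m_{\beta\beta}$ unchanged, and reduces $m_\beta$ and $m_{\max}$ by at most the factors $\zeta$ and $\zeta^2$. At low energy, therefore,

$$
m_{\beta\beta}\le0.24\,m_\beta/\zeta+0.003\,m_{\max}/\zeta^2 .\tag{13}
$$

We compare this with the triangle inequality

$$
m_{\beta\beta}\ge c_{13}^2(c_{12}^2m_1-s_{12}^2m_2)-s_{13}^2m_3 .\tag{14}
$$

**Inverted ordering.** Here $m_2=m_{\max}$ and $m_1\ge0.984\,m_2$, so (14) gives $m_{\beta\beta}>0.31\,m_{\max}$. But (13) gives $m_{\beta\beta}<0.262\,m_{\max}$. Inverted ordering is excluded for every value of the lightest mass.

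**Normal ordering.** Take $\zeta=1$ and suppose $m_1\ge24$ meV. Then $m_2\le1.0642\,m_1$, $m_3\le2.345\,m_1$ and $m_\beta\le1.073\,m_1$. Equation (14) gives $m_{\beta\beta}>0.268\,m_1$, while (13) gives $m_{\beta\beta}<0.265\,m_1$. This contradiction shows that

$$
m_1<24\ \mathrm{meV},\qquad m_{\beta\beta}<6.4\ \mathrm{meV},\qquad \sum_i m_i<106\ \mathrm{meV}.\tag{15}
$$

For any $\zeta\ge0.93$, the same comparison at $m_1\ge29$ meV gives $0.282$ against $0.279$. In this case $m_1<29$ meV and $m_{\beta\beta}<8.1$ meV.

The type–I example of [3] is quoted with $m_{\beta\beta}\simeq9$ meV, which would contradict (11). However, the masses and angles listed there allow at most $5.1$ meV, by the triangle inequality. The quoted number agrees instead with $m_\beta$.

**More general running.** In supersymmetric theories the running, including the effect of the neutrino Yukawa couplings, takes the form

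$$
M_\nu'=Z^TM_\nu Z,\qquad M_l'=Z^TM_lZ_e .
$$

Suppose that, after overall rescaling, the singular values of $Z$ lie in $[0.9,1]$ and those of $Z_e$ in $[0.8,1]$. The matrices need not be diagonal.

Let $w'$ be the new electron direction and put $p=Zw'$. Then $\|M_lp\|\le m_e/0.8$, so $\|(p_\mu,p_\tau)\|\le0.006$. Also $m_{\max}\le m'_{\max}/0.81$, and

$$
|p_e|m_\beta\le\|M_\nu p\|+0.006\,m_{\max}\le1.12\,m'_{\max}.
$$

By (11),

$$
m'_{\beta\beta}=|p^TM_\nu p|\le0.252|p_e|m_\beta+0.0031\,m_{\max}<0.29\,m'_{\max}.
$$

Inverted ordering thus remains excluded.

### B. Type–II seesaw

**Result 2.** *Assume Table I, together with $r_\mu\le0.06\,\zeta^2$ and $r_c\le0.0037\,\zeta^2$. If $M_\nu=v_LY_{126}$ and the low energy parameters satisfy (10), then*

$$
Q>0.097\,\zeta .\tag{16}
$$

The inputs of [12] give $Q(M_Z)=0.091\pm0.002$, with errors added in quadrature. With the running of Section III A, $Q/\zeta$ is unchanged in the Standard Model and is multiplied by $e^{I_\tau-2I_b}$ in the MSSM. Running therefore does not help as long as $I_\tau\le2I_b$. The two extra hypotheses follow from the same running if $2I_\tau\le3I_t+I_b$.

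**Setup.** By Section IV A the ordering is normal. Let $N$ be the low energy neutrino mass matrix in units of $m_3$, with $m_\beta$ in the same units. The bound $m_1<29$ meV, with (10) and (13), gives

$$
0.1672\le m_\beta\le0.5323,\qquad |N_{ee}|\le0.142 .\tag{17}
$$

Introduce the real orthonormal vectors

$$
f_1=(c_{13},-s_{23}s_{13},-c_{23}s_{13}),\quad f_2=(0,c_{23},-s_{23}),\quad f_3=(s_{13},s_{23}c_{13},c_{23}c_{13}).
$$

Choose the lepton phases so that $Nf_3=f_3$. The block $B_{ij}=f_i^TNf_j$, with $i,j=1,2$, has mixing angle $\theta_{12}$. Comparing the diagonal entries of $BB^\dagger$ gives

$$
|B_{22}|^2-|B_{11}|^2=\frac{\Delta m_{21}^2\cos2\theta_{12}}{m_3^2}\le0.01363 .\tag{18}
$$

We also have $N_{ee}=s_{13}^2+c_{13}^2B_{11}$.

Since $Y_{126}$ lies in the span of $U$ and $K$, we can write

$$
N=H+\lambda\Lambda,\qquad H=gg^T+E,\qquad \Lambda=\mathrm{diag}(\Lambda_e,\Lambda_\mu,1).
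$$

Here $0.048\le|\Lambda_\mu|=r_\mu/\zeta^2\le0.06$ and $|\Lambda_e|\le0.00029$. Up to phases, $g$ is a multiple of $(t_e/\zeta,t_\mu/\zeta,t_\tau)$. It is nonzero because the leptons mix. The matrix $E$ contains the charm and up terms of $U$.

Let $\gamma=\|g\|$ and $g_\perp=\|(g_e,g_\mu)\|$. Equations (4), (6) and (9) translate into

$$
\begin{gathered}
\|E\|\le0.0037\gamma^2,\qquad \|(E_{e\tau},E_{\mu\tau},E_{\tau\tau})\|\le0.0037\gamma g_\perp,\\
|E_{e\mu}|\le0.108|g_e|\gamma,\qquad |E_{ee}|\le0.032|g_e|\gamma,\\
|g_e|\ge0.01\gamma,\qquad g_\perp^2\le0.372\gamma^2,\qquad g_\perp^2\le1.57|g_e|\gamma,
\end{gathered}\tag{19}
$$

and

$$
\Psi\equiv|\Lambda_\mu g_eg_\tau|/g_\perp^2\le1.47\,Q/\zeta .
$$

It is therefore enough to show that $\Psi>0.143$.

**The coefficient $\lambda$ is large.** Put $L=|\lambda|$. The second singular value of $H$ is at most $\|E\|$, and $0.9963\gamma^2\le\|H\|\le1+L$. In any orthonormal basis, each $2\times2$ minor of $H$ is thus at most

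$$
R=0.00372(1+L)^2
$$

in modulus. With $\Lambda_{ij}=f_i^T\Lambda f_j$, the principal minor on $f_j,f_3$ is

$$
(1-\lambda\Lambda_{33})B_{jj}-\lambda\Lambda_{jj}+\lambda^2(\Lambda_{jj}\Lambda_{33}-\Lambda_{j3}^2),\qquad j=1,2 .
$$

The last parenthesis is at most $0.0003$ in modulus for $j=1$, and at most $0.06$ for $j=2$. Moreover $|\Lambda_{11}|\le0.0146$, $|\Lambda_{22}|\ge0.401$ and $|\Lambda_{33}|\le0.592$. By (18), $|B_{22}|\le|B_{11}|+0.117$. Combining the two minors gives

$$
0.401L\le0.0603L^2+0.0146L+0.117(1+0.592L)+2R .
$$

Hence $L<0.47$ or $L>3.97$.

Suppose $L<0.47$, and consider

$$
(g^Tf_3)\,g=f_3-\lambda\Lambda f_3-Ef_3 .
$$

The right side has norm at most $1.476$. Its $e$ component is at most $0.161$ in modulus, and its $\mu$ component is at least $0.627$. Then $g_\perp^2>1.65|g_e|\gamma$, contradicting (19). So $L>3.97$.

**Bounds on the entries of $N$.** Write

$$
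\begin{gathered}
\xi=|N_{ee}|,\quad \eta=|N_{e\mu}|,\quad y=|N_{e\tau}|,\quad p=|N_{\mu\tau}|,\quad A^2=y^2+p^2,\\
W=|H_{\tau\tau}|,\quad X=|\Lambda_\mu|W,\quad z=g_\perp/|g_\tau| .
\end{gathered}
$$

The $\tau$ column of $H$ and (19) give $A\ge0.9953\,g_\perp|g_\tau|$ and $W\le1.0036|g_\tau|^2$. Since $A^2\le1-|N_{\tau\tau}|^2$ and $W\ge L-|N_{\tau\tau}|$,

$$
z\le1.01A/W\le1.01(L^2-1)^{-1/2}<0.263 .
$$

The difference between $y$ and $|g_eg_\tau|$ is at most $0.0037\gamma g_\perp$. This is bounded both by $0.004A$ and by $0.0464|g_e|\gamma$. The first bound gives

$$
\Psi\ge0.986\,X\,(y-0.004A)/A^2 .\tag{20}
$$

The second gives $|g_e|\gamma\le1.087\,y$. We also have $L\le1.342\gamma^2$, so $|\lambda\Lambda_e|\le0.039|g_e|\gamma$. From (19) it follows that

$$
\xi\le1.19\,y^2/W+0.078\,y,\qquad \eta\le1.09\,(z+0.108)\,y .\tag{21}
$$

Next, solving $Nf_3=f_3$ for the entries of the lower block gives

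$$
\begin{aligned}
N_{\mu\mu}&=s_{23}^2+c_{23}^2B_{22}+t_{13}^2s_{23}^2(1-N_{ee})-2t_{13}s_{23}N_{e\mu},\\
N_{\mu\tau}&=s_{23}c_{23}(1-B_{22})-\frac{t_{13}^2s_{23}^3}{c_{23}}(1-N_{ee})-\frac{t_{13}\cos2\theta_{23}}{c_{23}}N_{e\mu}.
\end{aligned}
$$

Its determinant $\Delta=N_{\mu\mu}N_{\tau\tau}-N_{\mu\tau}^2$ is

$$
\Delta=B_{22}\left[1-t_{13}^2(1-N_{ee})\right]-t_{13}^2(c_{23}N_{e\mu}-s_{23}N_{e\tau})^2 .
$$

With (10) and (18), these imply

$$
\begin{aligned}
|B_{22}|^2&\le0.01363+\left[(\xi+0.0241)/0.9759\right]^2,\\
p&\le0.5(1+|B_{22}|)-0.0079(1-\xi)+0.042\,\eta,\\
|N_{\mu\mu}|&\ge0.435+0.009(1-\xi)-0.565|B_{22}|-0.208\,\eta,\\
|\Delta|&\le|B_{22}|+0.025(y^2+\eta^2).
\end{aligned}\tag{22}
$$

Finally, the $\mu\tau$ minor of $H$ equals $\Delta-\lambda(N_{\mu\mu}+\Lambda_\mu H_{\tau\tau})$. Thus

$$
X\ge|N_{\mu\mu}|-(\Delta_0+R)/L
$$

for any upper bound $\Delta_0$ on $|\Delta|$. The subtracted term is convex in $L$. For $\Delta_0\ge0.12$, its maximum on $[3.97,8]$ is at the left end. If $L>8$, then $W>7$ and $X>0.336$. Therefore

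$$
X\ge\min\left\{0.336,\ |N_{\mu\mu}|-(\Delta_0+0.092)/3.97\right\}.\tag{23}
$$

**Closing the argument.** Table II applies these inequalities on four successive ranges of $y$.

The first row uses (17), together with $\eta\le0.405\,y$ from (21) and $y^2+\eta^2\le m_\beta^2$. Each later row obtains $\xi$ and $\eta$ from (21) and $z\le1.01A/W$, using the bounds on $p$ and on $W\ge X/0.06$ from the row above. The remaining columns follow from (22), (23) and (20).

**Table II.** Successive bounds in the type–II case. The entries from $\xi$ to $X$ hold for all $y$ up to the upper end of the range.

| Range of $y$ | $\xi\le$ | $\eta\le$ | $\lvert B_{22}\rvert\le$ | $p\le$ | $\lvert N_{\mu\mu}\rvert\ge$ | $X\ge$ | $\Psi>$ |
|---|---|---|---|---|---|---|---|
| 0.36–0.533 | 0.142 | 0.200 | 0.207 | 0.606 | 0.284 | 0.206 | 0.145 |
| 0.21–0.36 | 0.074 | 0.124 | 0.155 | 0.576 | 0.329 | 0.265 | 0.144 |
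| 0.17–0.21 | 0.029 | 0.057 | 0.129 | 0.560 | 0.358 | 0.302 | 0.145 |
| 0.161–0.17 | 0.0201 | 0.0418 | 0.1253 | 0.557 | 0.364 | 0.309 | 0.143 |

It suffices to check (20) at the two ends of each range. Indeed, its right side decreases with $p$, and $y-0.004A-kA^2$ is concave in $y$ for any $k>0$.

The four ranges cover all cases. For $y\le0.17$, (21) gives $\xi\le0.119\,y$ and $\eta\le0.246\,y$. The bound $m_\beta\ge0.1672$ then forces $y>0.161$.

Hence $\Psi>0.143$, which proves (16).

## V. Conclusions

We have shown that the minimal $SO(10)$ Yukawa sector constrains the neutrino spectrum through the exact relation (3). The charged fermion data force the top quark direction to have a small electron component, and (3) passes this on to $m_{\beta\beta}$. For any mixture of the two seesaws the ordering must be normal. The effective Majorana mass is below $6.4$ meV for flavor-blind running, and below $8.1$ meV for all $\zeta\ge0.93$. Only the existence of two symmetric Yukawa matrices was used, so the bounds do not depend on the Clebsch–Gordan factor $-3$.

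The pure type–II seesaw requires in addition $Q>0.097\,\zeta$. The data fall about three standard deviations short of this, even though the oscillation parameters were allowed to vary independently over their $3\sigma$ ranges. The ratio $m_b/m_\tau$ does not enter, so restoring $b$–$\tau$ unification cannot by itself remove the conflict.

These results have limits. They are necessary conditions and do not provide a new fit. The constants are not optimal, since each step takes the worst case. We assumed the tree-level seesaw formula and the forms of running described in Section IV. Family-dependent threshold corrections large enough to leave Table I are not covered. Neither are loop corrections to $M_\nu$ that are not of wave-function type, which can be sizable without supersymmetry [17].

Within these assumptions, an inverted spectrum, or neutrinoless double beta decay with $m_{\beta\beta}$ of $10$ meV or more, would rule out the model for every choice of its Yukawa couplings and VEVs.

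## References

1. K. S. Babu and R. N. Mohapatra, Phys. Rev. Lett. **70**, 2845 (1993).
2. B. Bajc, G. Senjanović and F. Vissani, Phys. Rev. Lett. **90**, 051802 (2003).
3. K. S. Babu and C. Macesanu, arXiv:hep-ph/0505200.
4. S. Bertolini, T. Schwetz and M. Malinský, arXiv:hep-ph/0605006.
5. A. S. Joshipura and K. M. Patel, arXiv:1102.5148.
6. A. Dueck and W. Rodejohann, arXiv:1306.4468.
7. T. Deppisch, S. Schacht and M. Spinrath, arXiv:1811.02895; K. S. Babu, B. Bajc and S. Saad, arXiv:1805.10631.
8. T. Ohlsson and M. Pernow, arXiv:1903.08241.
9. V. S. Mummidi and K. M. Patel, arXiv:2109.04050.
10. F. Buccella et al., arXiv:1701.00491; P. Di Bari, arXiv:2604.19434.
11. E. Kh. Akhmedov and M. Frigerio, arXiv:hep-ph/0509299; P. Hosteins, S. Lavignac and C. A. Savoy, arXiv:hep-ph/0606078.
12. S. Antusch, K. Hinze and S. Saad, arXiv:2510.01312 (2024 PDG inputs).
13. V. Barger, M. S. Berger and P. Ohmann, Phys. Rev. D **47**, 1093 (1993).
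14. JUNO Collaboration, arXiv:2609.37895. We use $s_{12}^2=0.3036\pm0.0064$ and $\Delta m_{21}^2=(7.388\pm0.078)\times10^{-5}\ \mathrm{eV}^2$, as quoted by M. Beccaria and C. A. Ternes, arXiv:2606.13362.
15. I. Esteban et al., arXiv:2410.05380, Table 1.
16. K. S. Babu, C. N. Leung and J. Pantaleone, Phys. Lett. B **319**, 191 (1993); P. H. Chankowski and Z. Płuciennik, Phys. Lett. B **316**, 312 (1993).
17. C. S. Fong and S. Saad, arXiv:2605.06362.
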